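\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Gallai colorings with any number of colors and their extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Gallai coloring} is an edge coloring in which no triangle has three different colors. We prove that, uniformly in $r\ge3$, the number of Gallai $r$-colorings of $K_n$ is asymptotic to $\binom r2 2^{\binom n2}+(2n-3)!!\,r^{n-1}$. Almost all of these colorings use either $2$ or $n-1$ colors, with a sharp transition at $r=(e+o(1))2^{n/2}/n$. We also prove that for every $n$ the complete graph is the only $n$-vertex graph with the largest number of Gallai $3$-colorings, as conjectured by Benevides, Hoppen and Sampaio. For all $r\ge4$ and $n\ge8$ the only extremal graph is $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, and the number $8$ cannot be lowered. The proofs combine the modular decomposition with bounds on the number of ways to add a vertex to a colored multipartite graph.
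\end{abstract}

\section{Introduction}
A triangle in an edge-colored graph is \emph{rainbow} if its edges have three different colors. Colorings without rainbow triangles were named \emph{Gallai colorings} by Gy\'arf\'as and Simonyi~\cite{GS}, after Gallai's work on comparability graphs~\cite{G}. An \emph{$r$-coloring} takes its colors from $[r]=\{1,\dots,r\}$ and need not use all of them. We write $g_r(G)$ for the number of Gallai $r$-colorings of a labeled graph $G$, and $c(n,r)=g_r(K_n)$. We study the size of $c(n,r)$, and the graphs of order $n$ that maximize $g_r$.

\subsection{Gallai colorings of complete graphs}
Colorings with at most two colors give $c(n,r)\ge\binom r22^{\binom n2}-r(r-2)$. After earlier upper bounds for $r=3$ in \cite{BHS,BBMS}, Balogh and Li~\cite{BL} proved that for fixed $r$ and large $n$,
\begin{equation}\label{eq:BL}
c(n,r)\le\left(\binom r2+2^{-n/(4\log^2n)}\right)2^{\binom n2}.
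\end{equation}
Independently, Bastos, Benevides and Han~\cite{BBH} showed that $c(n,r)=(\binom r2+o(1))2^{\binom n2}$ whenever $r\le2^{n/4300}$. So in that range almost all Gallai $r$-colorings use two colors. They also observed that this fails for $r\ge2^{n/2}$.

At the other extreme, a Gallai coloring of $K_n$ uses at most $n-1$ colors. Adin, Berenstein, Greenstein, Li, Marmor and Roichman~\cite{A} proved that, up to renaming the colors, exactly $(2n-3)!!$ colorings attain this maximum. Our first result shows that the two extremes account for almost all colorings, whatever the value of $r$. Put
\[
A=\binom r22^{\binom n2},\qquad B=(2n-3)!!\,r^{n-1}.
\]

\begin{thm}\label{count}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $r\ge3$,
\[
c(n,r)=A\left(1+(r-2)\frac{n(n+1)}{2^n}+O\Big(\frac{r^2n^4}{4^n}\Big)\right)+B\left(1+O\Big(\frac nr\Big)\right),
\]
where the implied constants are absolute.
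\end{thm}

For fixed $r$, the correct error term in \eqref{eq:BL} is therefore $(1+o(1))\binom r2(r-2)n^22^{-n}$. To describe the typical coloring for growing $r$, let
\[
r^*=\left(\frac{2^{\binom n2-1}}{(2n-3)!!}\right)^{1/(n-3)}=(e+o(1))\frac{2^{n/2}}{n}.
\]

\begin{cor}\label{typical}
For every sequence $r=r(n)\ge3$ we have $c(n,r)=(1+o(1))(A+B)$, and almost all Gallai $r$-colorings of $K_n$ use exactly $2$ or exactly $n-1$ colors. If $n(r/r^*-1)\to\lambda\in[-\infty,\infty]$, then the proportion using two colors tends to $1/(1+e^\lambda)$.
\end{cor}

\subsection{The extremal graphs of Gallai colorings}
A graph $G$ is \emph{Gallai $r$-extremal} if it maximizes $g_r$ among graphs of the same order. Finding such graphs is a rainbow version of the Erd\H os--Rothschild problem. Hoppen, Lefmann and Odermann~\cite{HLO} proved that $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ is the only extremal graph when $r\ge10$ and $n\ge5$, and also when $r\ge5$ and $n$ is large. They conjectured the same for $r=4$. Benevides, Hoppen and Sampaio~\cite{BHS} conjectured that for $r=3$ the answer is $K_n$. Balogh and Li~\cite{BL} confirmed both conjectures for sufficiently large $n$. We settle both for every $n$.

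\begin{thm}\label{three}
For every $n$, the only Gallai $3$-extremal graph of order $n$ is $K_n$.
\end{thm}

\begin{thm}\label{four}
For all $r\ge4$ and $n\ge8$, the only Gallai $r$-extremal graph of order $n$ is $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. For $r=4$ and $3\le n\le7$, this graph is not extremal.
\end{thm}

The case $n=8$, $r=4$ is close: $K_8$ has $4274432896$ Gallai colorings and $K_{4,4}$ has $4294967296$. We do not classify the extremal graphs with $r\ge4$ and $n\le7$.

\subsection{Overview of the paper}
Section~2 recalls the modular decomposition and derives an exact recurrence for $c(n,r)$. Section~3 bounds the number of ways to add a vertex to a colored complete multipartite graph. Section~4, which does not use Section~3, proves Theorem~\ref{count} by counting decomposition trees. Theorems~\ref{three} and~\ref{four} are proved by induction in Sections~5 and~6.

We write $t(n)=\lfloor n^2/4\rfloor$, so that $t(n)-t(n-1)=\lfloor n/2\rfloor$. The join of $G$ and $H$ is $G\vee H$, and $G_{n,s}$ is $K_n$ with a matching of size $s$ removed. A vertex set \emph{cuts} an edge if it contains exactly one of its ends. Throughout, $\log$ has base $2$.

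\section{Preliminaries}
\subsection{Two structure theorems}
In an edge coloring of a complete graph, a \emph{module} is a set $X$ such that each vertex outside $X$ is joined to $X$ in a single color. A coloring of $K_j$ with $j\ge3$ is \emph{prime} if it has no module $X$ with $2\le|X|<j$. By Gallai's theorem~\cite{G,GS}, a prime Gallai coloring uses exactly two colors. Let $p_j$ be the number of prime $2$-colorings of $K_j$. Then $p_3=0$, and we set $p_2=0$.

A \emph{decomposition tree} is a rooted tree with leaf set $[n]$ and unordered children, whose internal nodes are of two kinds.
\begin{itemize}
\item A \emph{series} node has at least two children and carries a color. Adjacent series nodes carry different colors.
\item A \emph{prime} node has $j\ge4$ children and carries one of the $\binom r2p_j$ prime Gallai $r$-colorings of the complete graph on its children.
\end{itemize}
Such a tree colors $K_n$: the color of $uv$ is read off at the last common ancestor of $u$ and $v$. The modular decomposition theorem (see \cite{EHR}) and Gallai's theorem give the following.

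\begin{thm}\label{modular}
This construction is a bijection from decomposition trees to Gallai $r$-colorings of $K_n$.
\end{thm}

For the extremal problem we use a special case of \cite[Theorem 1.2]{BHS}.

\begin{thm}[\cite{BHS}]\label{multi}
For $r\ge3$, every Gallai $r$-extremal graph is complete multipartite.
\end{thm}

\subsection{Exact values and explicit bounds}
We first turn Theorem~\ref{modular} into a generating function, as is standard for graphs (see, e.g., \cite{Le}). Let $C(z)=\sum_{n\ge1}c(n,r)z^n/n!$ and $P(z)=\sum_{j\ge4}p_jz^j/j!$.

\begin{prop}\label{egf}
We have $C=z+r\bigl(C-\ln(1+C)\bigr)+\binom r2P(C)$.
\end{prop}
\begin{proof}
Let $S$ count the trees whose root is a series node of color $1$. Such a tree is a set of at least two trees not counted by $S$, so $S=e^{C-S}-1-(C-S)$. Thus $S=C-\ln(1+C)$. Now classify all trees by their root.
\end{proof}

Hence for $n\ge2$,
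\[
c(n,r)=\sum_{j=2}^n\left((-1)^j(j-1)!\,r+\binom r2p_j\right)\frac{n!}{j!}\,[z^n]C^j .
\]
Since $c(n,2)=2^{\binom n2}$, the case $r=2$ determines the numbers $p_j$. The recurrence then gives Table~\ref{values}. The values $c(n,3)$ with $n\le8$ also appear in \cite{BBMS}.

\begin{table}[ht]\centering
\begin{tabular}{r|rrrr}
$n$&$p_n$&$c(n,3)$&$c(n,4)$&$c(n,5)$\\\hline
2&0&3&4&5\\
3&0&21&40&65\\
4&12&279&736&1525\\
5&192&6129&20896&53425\\
6&10800&210987&843904&2550725\\
7&970080&11813949&48252160&160913825\\
8&161310240&1212514191&4274432896&\\
9&49564247040&258945624441&720312365056&
\end{tabular}
\caption{Small values.}\label{values}
\end{table}

\begin{lemma}\label{explicit}
We have $c(n,3)<3.9\cdot2^{\binom n2}$ for $n\ge9$, and $c(n,4)<26\cdot2^{\binom n2}$ for all $n$.
\end{lemma}
\begin{proof}
Put $\rho_n=c(n,r)2^{-\binom n2}$. By the table we may assume $n\ge10$, and we use induction. A Gallai coloring with at least three colors has a module $X$ of some size $2\le j<n$. It is determined by $X$, the coloring on $X$, and the coloring obtained by contracting $X$. Therefore
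\[
\rho_n\le\binom r2+\sum_{j=2}^{n-1}\binom nj2^{-(j-1)(n-j)}\rho_j\rho_{n-j+1}.
\]
The coefficients with $j\in\{2,n-1\}$ sum to $\binom{n+1}22^{2-n}\le\frac{55}{256}$. Those with $j\in\{3,n-2\}$ sum to $\binom{n+1}32^{6-2n}\le\frac{165}{16384}$, and the others to at most $2^{n-3(n-4)}\le\frac1{256}$. For $r=4$ this gives
\[
\rho_n\le6+\tfrac{55}{256}\cdot2\cdot26+\tfrac{165}{16384}\cdot5\cdot26+\tfrac{26^2}{256}<26 .
\]
For $r=3$ and $j\in\{2,n-1\}$, we discard the pairs of colorings that together use at most two colors. This lowers $\rho_2\rho_{n-1}$ by more than $2.99$. As $\rho_{n-2}<4.52$ and $\rho_j<6.44$ for all $j<n$,
\[
\rho_n\le3+\tfrac{55}{256}(1.5\cdot3.9-2.99)+\tfrac{165}{16384}\cdot2.625\cdot4.52+\tfrac{6.44^2}{256}<3.9.\qedhere
\]
\end{proof}

\section{Counting extensions of Gallai colorings}
Let $r\ge3$, and let $\varphi$ be a Gallai $r$-coloring of a graph $H$. For $x\in[r]^{V(H)}$, let $(\varphi,x)$ be the coloring of $H\vee K_1$ in which the new vertex is joined to each vertex $q$ in color $x_q$. We call $x$ an \emph{extension} of $\varphi$ if $(\varphi,x)$ is Gallai, and we let $w(\varphi)$ be the number of extensions. Counting extensions is the method of \cite{BHS,BBMS,BBH}. For complete $H$, Lemma~\ref{ext}(i) below is in \cite{BBH}, and a version of Lemma~\ref{ext}(ii) for $r=3$ is in \cite{BBMS}. We need these bounds for multipartite $H$, together with a further saving when three colors are present.

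Suppose that two new vertices are attached according to extensions $x$ and $y$. Let $M(x,y)$ be the number of colors that an edge between them can receive without creating a rainbow triangle. Then $M(y,y)=r$. For $x\ne y$, we have $M(x,y)=2$ if the pair $\{x_q,y_q\}$ is the same for all $q$ with $x_q\ne y_q$, and $M(x,y)\le1$ otherwise. Let $\nu(y)$ be the number of extensions $x$ with $M(x,y)=2$. Then for $b\ge1$,
\begin{equation}\label{eq:power}
\sum_xM(x,y)^b\le w(\varphi)+(2^b-1)\nu(y)+r^b-1.
\end{equation}
If $\psi$ is obtained from $\varphi$ by attaching $b$ pairwise non-adjacent vertices according to extensions $y_1,\dots,y_b$, then the AM--GM inequality gives
\begin{equation}\label{eq:part}
w(\psi)=\sum_x\prod_{i=1}^bM(x,y_i)\le w(\varphi)+(2^b-1)\max_i\nu(y_i)+r^b-1.
\end{equation}

\begin{lemma}\label{nu}
Let $H$ have $d$ vertices, and let $y$ be an extension of $\varphi$.
\begin{enumerate}
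\item[(i)] $\nu(y)\le(r-1)2^d-(r-1)$.
\item[(ii)] If $H$ is connected and $(\varphi,y)$ uses at least two colors, then $\nu(y)\le r2^{d-1}-(r-1)$.
\item[(iii)] If $H$ is $2$-connected and $(\varphi,y)$ uses at least three colors, then $\nu(y)\le(r+1)2^{d-2}-(r-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An extension $x$ with $M(x,y)=2$ is determined by the nonempty set $X=\{q:x_q\ne y_q\}$ and the pair $\pi$ of colors exchanged on $X$. We have $y(X)\subseteq\pi$. For an edge $qv$ with $q\in X$ and $v\notin X$, the Gallai conditions for $x$ and $y$ give
\begin{equation}\label{eq:cut}
\varphi(qv)\in\pi\ \text{ if }y_v\in\pi,\qquad\varphi(qv)=y_v\ \text{ if }y_v\notin\pi.
\end{equation}
Call $X$ \emph{admissible} if it arises with at least one pair $\pi$, and \emph{free} if it arises with at least two. If $X$ is free, then $y$ is constant on $X$, so at most $r-1$ pairs are possible. Moreover, by \eqref{eq:cut}, every edge $qv$ with $q\in X$ and $v\notin X$ then has color $y_v$. If there are $\alpha$ admissible sets and $\zeta$ free sets, then
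\[
\nu(y)\le\alpha+(r-2)\zeta.
\]
The bounds $\alpha,\zeta\le2^d-1$ give (i).

If $qv$ is an edge with $y_q\ne y_v$, then it has one of these two colors, say $y_q$. In this case $q$ lies in no free set, and we call $q$ \emph{blocked}.

In (ii), either $y$ is not constant and some vertex is blocked, or $y$ is constant and some edge has a different color, so that no free set cuts it. In both cases $\zeta\le2^{d-1}-1$, which gives (ii).

For (iii) it suffices to show that $\alpha\le3\cdot2^{d-2}-1$ and $\zeta\le2^{d-2}-1$.

\emph{Case 1: $y$ takes one value, say $1$.} There are edges $e,e'$ with two further colors. By \eqref{eq:cut}, no admissible set cuts both, and a free set cuts neither.

\emph{Case 2: $y$ takes two values, say $1$ and $2$.} Some edge $e$ has a third color, say $3$. Its ends have the same $y$-value, say $1$. Take $v$ with $y_v=2$. An admissible set that cuts $e$ has $\pi=\{1,3\}$, so it avoids $v$. A free set does not cut $e$ and avoids a fixed blocked vertex.

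\emph{Case 3: $y$ takes at least three values.} Take an edge $qv$ with $\varphi(qv)=y_q\ne y_v$, and a vertex $v'$ with a third $y$-value. By \eqref{eq:cut}, no admissible set contains both $q$ and $v'$. The vertex $q$ is blocked. Since $y$ is not constant on the connected graph $H-q$, a second vertex is blocked as well.

In each case the stated conditions leave three quarters of all subsets as candidates for admissible sets, and one quarter as candidates for free sets. Both counts include the empty set, so (iii) follows.
\end{proof}

For a complete multipartite graph $H$ with $m$ vertices and parts of sizes $a_1,\dots,a_\ell$, define
\[
F_r(H)=(r-1)2^m-(r-2)+\sum_{i=1}^\ell\bigl(r^{a_i}-(r-1)2^{a_i}+r-2\bigr).
\]
A part of size one contributes $0$ to the sum, and a part of size two contributes $(r-1)(r-2)$.

\begin{lemma}\label{ext}
Let $\varphi$ be a Gallai $r$-coloring of a complete multipartite graph $H$.
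\begin{enumerate}
\item[(i)] $w(\varphi)\le F_r(H)$.
\item[(ii)] If $H=G_{m,s}$ and $\varphi$ uses at least two colors, then
\[
w(\varphi)\le U_r(m,s):=F_r(H)-(r-2)\bigl(2^{m-1}-2^{1+\min\{s,2\}}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the graph with no vertices, for which $w=F_r=1$, and add the parts one at a time. When a part of size $b$ is added to $d$ vertices, \eqref{eq:part} and Lemma~\ref{nu}(i) show that $w$ grows by at most $(2^b-1)(r-1)(2^d-1)+r^b-1$. This is exactly the increase of $F_r$, which proves (i).

For (ii), if the edges between some two parts use two or more colors, add these two parts first. Otherwise some three parts form the blow-up of a triangle with two colors, and we add these three first. In both cases Lemma~\ref{nu}(ii) applies from the third part on, and it saves $(r-2)(2^{d+b-1}-2^{d-1})$ at each step. The savings telescope, and the first two parts have at most $2+\min\{s,2\}$ vertices.
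\end{proof}

In Sections 5 and 6 we use the following notation. The graph $G$ is complete multipartite of order $n$, its largest part has size $a$, and $u$ is a vertex of this part. The graph $H$ is obtained by deleting the part, and $m=n-a$. Summing over the Gallai colorings $\varphi$ of $H$, we have
\begin{equation}\label{eq:step}
g_r(G)=\sum_\varphi w(\varphi)^a,\qquad g_r(G-u)=\sum_\varphi w(\varphi)^{a-1},\qquad g_r(G)\le F_r(H)\,g_r(G-u).
\end{equation}
When $a=2$ we write $G=G_{n,s+1}$, so that $G-u=G_{n-1,s}$ and $H=G_{n-2,s}$.

\section{Gallai $r$-colorings of complete graphs}
\subsection{Counting trees}
A \emph{scheme} is defined like a decomposition tree, except that every series node has exactly two children and adjacent series nodes may have equal colors. By splitting series nodes, we see that every Gallai coloring comes from at least one scheme.

Put $q_2=r$, $q_3=0$, and $q_j=\binom r2p_j\le r^22^{\binom j2-1}$ for $j\ge4$. Suppose that $\sum_{j\ge2}(j-1)d_j=n-1$, and let $D=\sum_jd_j$. The number of rooted trees with $n$ labeled leaves and with $d_j$ unlabeled nodes having $j$ children is $(n+D-1)!/\prod_jd_j!\,j!^{d_j}$; see \cite{ES}. The number of schemes with these parameters is therefore
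\begin{equation}\label{eq:schemes}
(n+D-1)!\prod_j\frac1{d_j!}\left(\frac{q_j}{j!}\right)^{d_j}.
\end{equation}
In particular, there are $(2n-3)!!$ binary trees and $B$ schemes with no prime node.

\begin{lemma}\label{small}
If $r\ge2^{(J+3)/2}$, then at most $Be^{4n/r}$ schemes have no node with more than $J$ children.
\end{lemma}
\begin{proof}
Let $s=\sum_{j\ge4}d_j$ and $h=\sum_{j\ge4}(j-1)d_j=n-1-d_2$. Then $(n+D-1)!\le(2n-2-h)!\,(2n)^s$. Since $2(n-1-i)\le2n-2-i$ for $i\ge0$,
\[
\frac{(2n-2-h)!}{(n-1-h)!\,2^{n-1-h}}\le\frac{(2n-2)!}{(n-1)!\,2^{n-1}}=(2n-3)!!.
\]
Hence \eqref{eq:schemes} is at most $B\prod_{j\ge4}\beta_j^{d_j}/d_j!$, where for $4\le j\le J$,
\[
\beta_j=\frac{2nq_j}{j!\,r^{j-1}}\le\frac{64n}{j!\,r}\left(\frac{2^{(j+3)/2}}r\right)^{j-4}\le\frac{64n}{j!\,r}.
\]
Summing over $d_4,\dots,d_J$ gives at most $B\exp(\sum_j\beta_j)\le Be^{4n/r}$.
\end{proof}

\begin{lemma}\label{large}
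For $0\le k<0.4n$, at most $3A(8n^2r2^{k-n})^k$ schemes have a node with $n-k$ children.
\end{lemma}
\begin{proof}
The other internal nodes satisfy $\sum_j(j-1)d_j=k$. Thus $(n+D-1)!/(n-k)!\le(2n)^{2k}$. Each of these nodes has $j\le k+1$ children, so $q_j\le(r2^{(k+1)/2})^{j-1}$. Also $q_{n-k}\le A\,2^{-k(2n-k-1)/2}$. Substitute these bounds in \eqref{eq:schemes}, and note that the sum of $\prod_j1/(d_j!\,j!^{d_j})$ over all sequences $(d_j)_{j\ge2}$ is $\exp(e-2)<3$.
\end{proof}

\subsection{Proof of Theorem~\ref{count} and Corollary~\ref{typical}}
\begin{proof}[Proof of Theorem~\ref{count}]
For the lower bound we use three families, which are disjoint by Theorem~\ref{modular}.
\begin{itemize}
\item There are $A-r(r-2)$ colorings with at most two colors.
\item There are $(r-2)\binom{n+1}2q_{n-1}$ decomposition trees that have a prime node with $n-1$ children and a series node of a third color. Indeed, the series node is either the root ($n$ choices) or the parent of two leaves ($\binom n2$ choices).
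\item There are $(2n-3)!!\bigl(r(r-1)^{n-2}-r(r-1)\bigr)\ge B(1-n/r)-O(A4^{-n})$ binary decomposition trees with at least three colors.
\end{itemize}
A union bound over modules gives
\[
1-p_m2^{-\binom m2}\le\sum_{j=2}^{m-1}\binom mj2^{-(j-1)(m-j)}=O(m^22^{-m}).
\]
So $q_{n-1}=A\,2^{1-n}(1-O(n^22^{-n}))$, and the lower bound follows.

For the upper bound, suppose first that $r\ge2^{0.55n}$. Lemma~\ref{small} with $J=n$ gives $c(n,r)\le B(1+O(n/r))$, which suffices.

Now let $r<2^{0.55n}$, $J=\lfloor0.6n\rfloor$ and $r_0=\lceil2^{n/3}\rceil$. Consider the schemes with no node having more than $J$ children. If $r\ge r_0$, there are at most $B(1+O(n/r))$ of them by Lemma~\ref{small}. If $r<r_0$, their number is at most the corresponding number for $r_0$ colors, which is $2^{n^2/3+O(n\log n)}=O(A4^{-n})$.

Every other scheme has a node with $n-k$ children, where $k<0.4n$. The colorings arising for $k\le1$ lie in the first two families above. By Lemma~\ref{large}, the values $k\ge2$ contribute at most
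\[
3A(8n^2r2^{-n})^2\sum_{k\ge2}4^k(8n^22^{-0.05n})^{k-2}=O(Ar^2n^44^{-n}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{typical}]
The term $Arn(n+1)2^{-n}+Ar^2n^44^{-n}$ is $o(A)$ if $r<2^{0.55n}$, and it is $o(B)$ otherwise. Similarly, $Bn^2/r$ is $o(A)$ if $r<n^3$, and it is $o(B)$ otherwise. Thus $c(n,r)=(1+o(1))(A+B)$.

There are $(1+o(1))A$ colorings with exactly two colors. The binary decomposition trees with distinct colors give at least $B(1-n^2/r)$ colorings with exactly $n-1$ colors. Hence these two classes contain almost all colorings. The last statement follows from $B/A=\frac r{r-1}(r/r^*)^{n-3}$.
\end{proof}

\section{Gallai $3$-colorings of non-complete graphs}
\begin{proof}[Proof of Theorem~\ref{three}]
We use induction on $n$, the case $n=1$ being trivial. By Theorem~\ref{multi}, it suffices to prove that $g_3(G)<c(n,3)$ when $G$ is complete multipartite and $a\ge2$.

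Let $R_n=c(n,3)/c(n-1,3)$. By Table~\ref{values}, for $n=2,\dots,9$ the number $R_n$ is at least
\[
3,\ 7,\ 13,\ 21,\ 34,\ 55,\ 102,\ 213,
\]
respectively. For $n\ge4$ we have $c(n,3)\ge3\cdot2^{\binom n2}$. So the table gives $R_{10}>407$, and Lemma~\ref{explicit} gives $R_n>0.769\cdot2^{n-1}$ for $n\ge11$. In particular, $R_n\ge3\cdot2^{n-3}$ for all $n\ge2$. By \eqref{eq:step} and induction, we are done whenever $F_3(H)<R_n$. Recall that
\[
F_3(H)=2^{m+1}-1+\sum_i(3^{a_i}-2^{a_i+1}+1).
\]

\noindent\textbf{Case 1:} $a\ge4$.
The function $(3^x-2^{x+1}+1)/2^x$ increases for $x\ge1$, and $\sum_i2^{a_i}\le2^m$. Hence $F_3(H)<2^n\bigl((3/4)^a+4^{-a}\bigr)<3\cdot2^{n-3}$.

\medskip\noindent\textbf{Case 2:} $a=3$.
If $n\ge7$, then $F_3(H)<2^{m+1}+4m\le3\cdot2^m=3\cdot2^{n-3}$. If $n\le6$, then $F_3(H)\le3^m<R_n$.

\medskip\noindent\textbf{Case 3:} $a=2$.
Here $G=G_{n,s+1}$ and $F_3(H)=2^{n-1}-1+2s$. For $n\le6$ this is less than $R_n$ unless $G=G_{6,3}$. For that graph, repeated use of \eqref{eq:step} gives $g_3(G)\le35\cdot17\cdot7\cdot21<c(6,3)$.

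Let $n\ge7$, and put $U=U_3(n-2,s)$. Treating the three monochromatic colorings of $H$ separately, Lemma~\ref{ext} gives
\begin{equation}\label{eq:U3}
g_3(G)\le Ug_3(G-u)+3\cdot4^n<\bigl(U+\tfrac14\bigr)c(n-1,3).
\end{equation}
We have $U=3\cdot2^{n-3}-1+2s+2^{1+\min\{s,2\}}\le3\cdot2^{n-3}+n+5$, so $U+\frac14<R_n$ for $n\ge9$. For $n=7$ the values of $U$ are $49,53,59$, and for $n=8$ they are $97,101,107,109$. This leaves only $G_{7,3}$, $G_{8,3}$ and $G_{8,4}$. By \eqref{eq:step} and \eqref{eq:U3},
\[
g_3(G_{7,3})\le67\cdot33\cdot15\cdot279,\qquad g_3(G_{7,2})\le53\cdot31\cdot6129+3\cdot4^7 .
\]
Both numbers are below $1.02\cdot10^7<c(7,3)$. Applying \eqref{eq:U3} again, each of $G_{8,3}$ and $G_{8,4}$ has at most $109\cdot1.02\cdot10^7+3\cdot4^8<c(8,3)$ Gallai $3$-colorings.
\end{proof}

\section{Gallai $r$-colorings of non-complete graphs}
Table~\ref{values} shows that $c(n,4)>4^{t(n)}$ for $3\le n\le7$, which is the second assertion of Theorem~\ref{four}. A bipartite graph $G$ has $r^{e(G)}$ Gallai $r$-colorings. By Theorem~\ref{multi}, the first assertion therefore follows from the next theorem.

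\begin{thm}\label{parts}
If $r\ge4$ and $G$ is a complete multipartite graph with $n\ge8$ vertices and at least three parts, then $g_r(G)<r^{t(n)}$.
\end{thm}

\subsection{Monotonicity in $r$}
For $G$ with at least three parts, define $\Gamma_r(G)=c(n,r)$ if $G=K_n$, and $\Gamma_r(G)=F_r(H)\Gamma_r(G-u)$ otherwise. By \eqref{eq:step}, $g_r(G)\le\Gamma_r(G)$.

\begin{lemma}\label{mono}
Let $G$ have $n\ge4$ vertices and at least three parts. Then $F_r(H)/r^{\lfloor n/2\rfloor}$ and $\Gamma_r(G)/r^{t(n)}$ are non-increasing in $r$ for $r\ge4$.
\end{lemma}
\begin{proof}
We can write
\[
F_r(H)=(r-1)\Bigl(2^m-\sum_i2^{a_i}\Bigr)+\sum_ir^{a_i}+(\ell-1)(r-2).
\]
The coefficients are non-negative and $a_i\le\lfloor n/2\rfloor$. Since $(r-1)/r^2$ and $(r-2)/r^2$ decrease for $r\ge4$, the first statement follows.

It remains to prove the second statement for $K_{2,1,1}$ and for $K_n$ with $n\ge4$. For $K_{2,1,1}$ the ratio is $(3r-2)^2/r^3$, which decreases. For $K_n$, fix the shape of a decomposition tree and the kinds of its nodes, and decorate it from the root down. A node with $j$ children has $r$, $r-1$ or $\binom r2p_j$ decorations, and this number divided by $(r-1)^{j-1}$ is non-increasing. Hence $c(n,r)/(r-1)^{n-1}$ is non-increasing. So is $(r-1)^{n-1}/r^{t(n)}$ for $r\ge4$, because $t(n)\ge\frac43(n-1)$.
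\end{proof}

The lemma reduces the case $G=K_n$ of Theorem~\ref{parts} to $r=4$. Since $4^{t(n)}=2^{\binom n2+\lfloor n/2\rfloor}$, that case follows from Table~\ref{values} for $n\in\{8,9\}$ and from Lemma~\ref{explicit} for $n\ge10$. From now on we assume $a\ge2$.

\subsection{Proof of Theorem~\ref{parts} for $n=8$}
First let $r\ge5$. By Lemma~\ref{mono}, it suffices to show that $\Gamma_5(G)<5^{16}$. For $K_5$, $G_{5,1}$, $G_{5,2}$ and $K_{3,1,1}$, the values of $\Gamma_5$ are $53425$, $44225$, $34645$ and $10985$. On six vertices, the largest value is then $61\cdot53425=3258925$. On seven vertices, $F_5(H)\le149$ except for $K_{3,3,1}$, where $\Gamma_5=157\cdot41\cdot34645$. So $\Gamma_5\le149\cdot3258925$ on seven vertices. On eight vertices $F_5(H)\le289$, and $289\cdot149\cdot3258925<5^{16}$.

For the rest of this subsection $r=4$, and the target is $4^{16}>4.294\cdot10^9$. We need the values of $w$ on three graphs of order four. They are listed below, with multiplicities in parentheses.
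\begin{equation}\label{eq:dist}
\begin{array}{ll}
K_4:&46\,(4),\ 34\,(120),\ 30\,(180),\ 26\,(432);\\
G_{4,1}:&52\,(4),\ 40\,(108),\ 34\,(144),\ 29\,(144);\\
G_{4,2}:&58\,(4),\ 50\,(24),\ 46\,(48),\ 42\,(12),\ 38\,(96),\ 34\,(48),\ 26\,(24).
\end{array}
\end{equation}
In each row the first entry belongs to the monochromatic colorings. The rows are obtained by direct counting, as follows.
\begin{itemize}
\item A coloring of $K_4$ with two colors has $16+2z$ extensions, where $z$ is its number of nonempty modules. Here $z=9$ if a color class is an edge or a triangle, $z=5$ if both classes are paths with three edges, and $z=7$ otherwise. Up to symmetry there are two other non-monochromatic Gallai colorings. Both use three colors and have $26$ extensions.
\item The second row lists the entries of the matrix $M^2$ over the four colorings of $K_2$. The ten extensions of a colored edge consist of the monochromatic one and a $3\times3$ grid. Off the diagonal, $M=1$ for grid points in different rows and different columns, and $M=2$ otherwise.
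\item The entries of the third row correspond to the cyclic color patterns $1111$, $1122$, $1112$, $1212$, $1123$, $1213$, $1234$ of the $4$-cycle.
\end{itemize}
Summing squares in each row gives
\[
g_4(G_{6,1})=601216,\qquad g_4(G_{6,2})=471184,\qquad g_4(G_{6,3})=406528 .
\]

\noindent\textbf{Case 1:} $a\ge4$, or $G$ has two parts of size $3$.
For $a\ge4$ we use $g_4(G)\le F_4(H)^ag_4(H)$. For $a=4$ the four possible values are $46^4\cdot736$, $52^4\cdot400$, $58^4\cdot256$ and $88^4\cdot64$. For $a\ge5$ the bound is at most $28^5\cdot40$. All these numbers are below $4^{16}$. Moreover, \eqref{eq:step} gives
\begin{equation}\label{eq:332}
\begin{split}
g_4(K_{3,3,1,1})&\le136\cdot52\cdot471184<3.35\cdot10^9,\\
g_4(K_{3,3,2})&\le142\cdot58\cdot406528<3.35\cdot10^9.
\end{split}
\end{equation}

\noindent\textbf{Case 2:} $G=G_{8,j}$ with $1\le j\le4$, or $G=G_{5,s}\vee\overline{K_3}$ with $0\le s\le2$.
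These are all the remaining graphs. Let $J=G_{5,s}=G_{4,s}\vee K_1$. For a Gallai coloring $\psi=(\varphi,y)$ of $J$, put
\[
R_y=\sum_xM(x,y)=w(\psi),\qquad D_y=D(\psi)=\sum_xM(x,y)^2\le2w(\psi)+8 .
\]
Note that $G_{8,s+2}=G_{4,s}\vee C_4$. Using $(M^2)_{yy'}\le(D_y+D_{y'})/2$ and then $D_yR_x\le D_y^2/4+R_x^2$, we get
\begin{align*}
g_4(G_{8,s+2})&=\sum_\varphi\sum_{y,y'}\bigl((M^2)_{yy'}\bigr)^2\le\sum_\varphi\sum_{y,x}D_yM(y,x)R_x\\
&\le\sum_\psi w(\psi)\Bigl(w(\psi)^2+\frac{D(\psi)^2}4\Bigr)=:\Sigma(J).
\end{align*}
Also $g_4(J\vee\overline{K_3})=\sum_\psi w(\psi)^3\le\Sigma(J)$. Each summand of $\Sigma(J)$ is at most $f(w(\psi))$, where $f(w)=w(w^2+(w+4)^2)$.

For $J=K_6$, put instead $f(w)=w^2$ and $\Sigma(J)=\sum_\psi w(\psi)^2=g_4(G_{8,1})$. It now suffices to show that $\Sigma(J)<4^{16}$ for the four graphs $J=G_{d,s}$ just considered. We split their colorings into three classes.

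\smallskip\emph{Colorings with exactly two colors.}
There are $N=6(2^{e(J)}-2)$ of them. Fix the colors $1$ and $2$, and classify the extensions $x$ by the set $X=\{q:x_q\in\{3,4\}\}$. The vector $x$ must be constant on each component of $J[X]$, and it forces the color of each edge cut by $X$. So the average of $w$ over all colorings with colors from $\{1,2\}$ is
\[
\bar w=\sum_{X\subseteq V(J)}2^{\,d-|X|+\kappa(X)-e(X,V(J)\setminus X)},
\]
where $\kappa(X)$ is the number of components of $J[X]$. A monochromatic coloring has exactly $F_4(J)$ extensions, so the sum of $w$ over the class is $T=6\bigl(2^{e(J)}\bar w-2F_4(J)\bigr)$.

The sets $X$ with $|X|\in\{0,1,d\}$ provide $L=2^d+2+2d+4s$ extensions of each coloring. By Lemma~\ref{ext}(ii), $w\le U=U_4(d,s)$. Since $f$ is convex, the class contributes at most
\[
Nf(L)+(T-NL)\frac{f(U)-f(L)}{U-L}.
\]

\emph{Exceptional colorings.}
These are the four monochromatic colorings and, when $s\ge1$, the colorings with at least three colors that are monochromatic on $G_{4,s}$. A monochromatic $G_{4,s}$ has at most $46+6s$ extensions, and $46$ of them use at most one new color. So the class has at most $4(1+6s)$ members, and it contributes at most $4(1+6s)f(F_4(J))$.

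\smallskip\emph{The remaining colorings.}
Each of these uses at least three colors. We show that each contributes at most $\theta w(\psi)$, with $\theta$ as in Table~\ref{eight}. The class then contributes at most $\theta\,(g_4(J\vee K_1)-T)$.

For $s=1$ and $s=2$, \eqref{eq:dist} gives $w(\varphi)\le40$ and $w(\varphi)\le50$, respectively. Lemma~\ref{nu}(iii) gives $\nu(y)\le17$. By \eqref{eq:power}, $w(\psi)\le w(\varphi)+20$ and $D(\psi)\le w(\varphi)+66$. So we may take $\theta=60^2+53^2$ and $\theta=70^2+58^2$, respectively.

For $J\in\{K_5,K_6\}$, some four vertices span three colors. To see this, choose three differently colored edges spanning as few vertices as possible. If they span at least five vertices, then each has an end lying in neither of the other two. An edge joining two of the remaining spanned vertices can then replace one of the three edges, contradicting minimality. Starting from these four vertices, \eqref{eq:dist}, \eqref{eq:part} and Lemma~\ref{nu}(iii) give $w\le26+20=46$ on $K_5$, and $w\le46+40=86$ on $K_6$. So we may take $\theta=46^2+50^2$ and $\theta=86$, respectively.

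\begin{table}[ht]\centering
\begin{tabular}{l|rrrr}
$J$&$K_5$&$G_{5,1}$&$G_{5,2}$&$K_6$\\\hline
$F_4(J)$&94&100&106&190\\
$\bar w$&49&56&64.5&81.71875\\
$N$&6132&3060&1524&196596\\
$T$&299928&170832&97800&16064280\\
$[L,U]$&$[44,66]$&$[48,76]$&$[52,90]$&$[78,130]$\\
$g_4(J\vee K_1)$&843904&601216&471184&48252160\\
$\theta$&4616&6409&8264&86\\\hline
two colors&1.725&1.322&1.059&1.348\\
exceptional&0.007&0.059&0.129&0.001\\
remaining&2.511&2.759&3.086&2.769\\\hline
total&4.243&4.140&4.274&4.118
\end{tabular}
\caption{Bounds on $\Sigma(J)$. The last four rows are in units of $10^9$, rounded up.}\label{eight}
\end{table}

Table~\ref{eight} evaluates the three contributions. Every total is below $4.294\cdot10^9$, which completes the case $n=8$.\qed

\subsection{Proof of Theorem~\ref{parts} for $n\ge9$}
We use induction on $n$. Since $a\ge2$, the graph $G-u$ has at least three parts, so $g_r(G-u)<r^{t(n-1)}$. By \eqref{eq:step}, we are done if $F_r(H)\le r^{\lfloor n/2\rfloor}$. By Lemma~\ref{mono}, this inequality for one value of $r\ge4$ implies it for all larger values. Recall that
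\[
F_4(H)=3\cdot2^m-2+\sum_i(2^{a_i}-1)(2^{a_i}-2).
\]

\noindent\textbf{Case 1:} $a\ge4$.
Let $b$ be the largest part size of $H$. Then $\sum_i4^{a_i}\le4^b+2^m$, so $F_4(H)<2^{m+2}+4^b$. If $n\ge2b+2$, this is at most $2^{n-1}\le4^{\lfloor n/2\rfloor}$. Otherwise $G=K_{a,a,1}$. Put $\mu_j=\Gamma_4(K_{j,j,1})/4^{t(2j+1)}$. Since $F_4(K_{j,1})=4^j+3\cdot2^j$, we have
\[
\mu_2=\frac{11200}{4096},\qquad\mu_j=\frac14(1+3\cdot2^{-j})(1+6\cdot2^{-j})\,\mu_{j-1}\quad(j\ge3).
\]
Thus $\mu_a\le\mu_4<0.68$, and Lemma~\ref{mono} finishes this case for all $r\ge4$.

\medskip\noindent\textbf{Case 2:} $a=3$.
If $m\ge7$, then $F_4(H)<3\cdot2^m+14m\le2^{m+2}=2^{n-1}$. If $m=6$, then $F_4(H)\le238<4^4$ unless $H=K_{3,3}$. For this last graph, $F_5(H)=445<5^4$ settles $r\ge5$. For $r=4$, \eqref{eq:332} gives $g_4(K_{3,3,3})<274\cdot3.35\cdot10^9<4^{20}$.

\medskip\noindent\textbf{Case 3:} $a=2$.
Here $H=G_{m,s}$ with $m=n-2$. We have $F_5(H)=2^n-3+12s\le5^{\lfloor n/2\rfloor}$, which settles $r\ge5$. Also $F_4(H)=3\cdot2^{n-2}-2+6s\le2^n$, which settles $r=4$ when $n$ is even.

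Let $r=4$ and let $n$ be odd. Then $H$ has a vertex $q$ adjacent to all others, and $H-q=G_{m-1,s}$ is $2$-connected. Write $\delta=6s-2+2^{2+\min\{s,2\}}$, so that $U_4(m,s)=2^{m+1}+\delta$ and $U_4(m-1,s)=2^m+\delta$. Suppose that $\varphi$ uses at least three colors and is not monochromatic on $H-q$. Then \eqref{eq:part} and Lemmas~\ref{nu}(iii) and~\ref{ext}(ii) give
\[
w(\varphi)\le2^m+\delta+5\cdot2^{m-3}=\tfrac{13}8\,2^m+\delta=:V.
\]
By \eqref{eq:step},
\[
g_4(G)=Vg_4(G-u)+\sum_\varphi w(\varphi)\bigl(w(\varphi)-V\bigr).
\]
Only two kinds of colorings can give positive terms in the sum. There are at most $6\cdot2^{\binom m2-s}$ colorings with exactly two colors, and each gives at most $(2^{m+1}+\delta)\cdot\frac38\,2^m$. There are at most $4\cdot2^{m+1}$ colorings that are monochromatic on $H-q$, and each gives at most $4^{m+2}$.

Put $\varepsilon=\delta2^{-m-1}$. Dividing by $4^{t(n)}=2^{\binom m2+(5m+3)/2}$ and using the induction hypothesis, we obtain
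\[
\frac{g_4(G)}{4^{t(n)}}\le\frac{13}{16}+\varepsilon+\frac92(1+\varepsilon)\,2^{-s-(m+3)/2}+2^{-12}.
\]
For $m=7$ and $s=0,1,2,3$ we have $\delta=2,12,26,32$, and in each case the right side is below $0.97$. For $m\ge9$ we have $\varepsilon\le(3m+11)2^{-m-1}<0.04$, and the right side is below $0.93$. This proves Theorem~\ref{parts}, and with it Theorem~\ref{four}.\qed

\begin{thebibliography}{99}
\bibitem{A} R.~M. Adin, A.~Berenstein, J.~Greenstein, J.-R. Li, A.~Marmor and Y.~Roichman, \emph{Transitive and Gallai colorings}, arXiv:2309.11203.
\bibitem{BL} J.~Balogh and L.~Li, \emph{The typical structure of Gallai colorings and their extremal graphs}, SIAM J. Discrete Math. 33 (2019); arXiv:1812.07747.
\bibitem{BBH} J.~de O. Bastos, F.~S. Benevides and J.~Han, \emph{The number of Gallai $k$-colorings of complete graphs}, J. Combin. Theory Ser. B 144 (2020); arXiv:1812.10465.
\bibitem{BBMS} J.~de O. Bastos, F.~S. Benevides, G.~O. Mota and I.~Sau, \emph{Counting Gallai $3$-colorings of complete graphs}, Discrete Math. 342 (2019), 2618--2631.
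\bibitem{BHS} F.~S. Benevides, C.~Hoppen and R.~M. Sampaio, \emph{Edge-colorings of graphs avoiding complete graphs with a prescribed coloring}, Discrete Math. 340 (2017); arXiv:1605.08013.
\bibitem{EHR} A.~Ehrenfeucht, T.~Harju and G.~Rozenberg, \emph{The Theory of 2-Structures}, World Scientific, 1999.
\bibitem{ES} P.~L. Erd\H os and L.~A. Sz\'ekely, \emph{Applications of antilexicographic order I: An enumerative theory of trees}, Adv. Appl. Math. 10 (1989), 488--496.
\bibitem{G} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.
\bibitem{GS} A.~Gy\'arf\'as and G.~Simonyi, \emph{Edge colorings of complete graphs without tricolored triangles}, J. Graph Theory 46 (2004), 211--216.
\bibitem{HLO} C.~Hoppen, H.~Lefmann and K.~Odermann, \emph{On graphs with a large number of edge-colorings avoiding a rainbow triangle}, European J. Combin. 66 (2017), 168--190.
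\bibitem{Le} T.~Lenoir, \emph{Subgraph densities and scaling limits of random graphs with a prescribed modular decomposition}, arXiv:2310.01318.
\end{thebibliography}

\end{document}
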